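\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Secrecy, Heavy Tails and Collective Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team improves a common technology through hidden effort. When innovations are public, progress is known to stop where a lone agent would stop. I let agents use and refine innovations in secret and disclose them in part, unless all agree to work in the open. As innovations become small and frequent (under linear payoffs, as agents become patient), the first best can be approached in equilibrium if and only if the size of innovations has no exponential moment. With heavy tails, the chance that a partner holds a large hidden innovation keeps cooperation from unravelling. With light tails, a team of $n$ agents gets no further than an efficient team of $O(\log n)$, even with a mediator.
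\end{abstract}

\section{Introduction}

Shared technologies are often improved by those who use them. Every user gains from an improvement, and would prefer somebody else to pay for it. Long relationships usually cure such problems, but the cure is unreliable when knowledge does not decay. Returns eventually run out, so there is a last round of work, and whoever performs it can expect nothing in exchange.

Curello (2021) makes this precise in a model with hidden effort and innovations of random size. In every public perfect equilibrium of his game, a team stops where a single agent would, and the folk theorem can fail. He shows that it helps to let agents throw innovations away, and leaves open what happens if they can hide innovations and go on refining them. Such secrecy has clear costs: others cannot use a hidden improvement, and they waste effort in rediscovering it.

In this paper, I determine exactly when secrecy restores efficiency. Each agent has a private version of the technology, which she uses and improves. She may disclose any version no better than her own. The team may also agree, unanimously and temporarily, to work in the open. I study the limit in which innovations are small and frequent. Under linear payoffs, this is the patient limit in which Curello's folk theorem fails.

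The answer depends only on the upper tail of the size $z$ of an innovation. Call its distribution \emph{heavy-tailed} if $\E[e^{\theta z}]=\infty$ for every $\theta>0$, and \emph{light-tailed} otherwise. With heavy tails, a team that always works in secret can take the technology arbitrarily close to its efficient long-run level (Theorem~\ref{th:heavy}). With light tails, every Nash equilibrium stops strictly short of that level, and a team of $n$ gets no further than an efficient team of $O(\log n)$ (Theorem~\ref{th:light}). First-best payoffs can be approached in equilibrium if and only if tails are heavy (Theorem~\ref{th:folk}). The heavy-tailed class includes the lognormal and Pareto distributions, which are the usual descriptions of the returns to innovation (Scherer and Harhoff 2000; Silverberg and Verspagen 2007).

To see why tails matter, let agents take turns to deliver small improvements by a deadline. An agent who has secretly made a large innovation meets her deadlines at no cost, by releasing it piece by piece. Any other agent must work, and occasionally misses a deadline. The chance of a long unbroken record through work alone thus falls exponentially with its length. With heavy tails, the chance of a single innovation that covers the whole record falls more slowly. Her partners must therefore come to believe that she has something in reserve. That reserve pays for the last round of work, and nothing unravels. With light tails, reserves are too small to play this role, however they are managed.

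The efficient equilibria of Theorem~\ref{th:folk} involve open work until the technology is nearly mature, and secrecy afterwards. The open phase avoids duplication. I do not know whether first-best payoffs can be reached without it.

Section~\ref{s:lit} discusses earlier work and Section~\ref{s:model} sets out the model. Section~\ref{s:long} concerns the long-run technology, Section~\ref{s:eff} concerns payoffs, and Section~\ref{s:end} concludes. Proofs are in the appendices.

\subsection{Literature review}\label{s:lit}

The closest work is Curello (2021), from which I take the payoffs and the innovation process. An earlier version of that paper, as I recall it, constructed an equilibrium in which improvements are refined in secret and progress ends with a single disclosure. I ask instead for the best that any equilibrium can do.

Irreversible contributions can be sustained by gradualism when monitoring is perfect (Marx and Matthews 2000; Lockwood and Thomas 2002), and I borrow from these papers the device of shrinking steps. Gu\'eron (2015) shows that a small amount of smooth noise in monitoring can destroy such cooperation. H\"orner, Klein and Rady (2022) overcome free-riding in bandit games with observed actions. Here effort is never observed, and cooperation is restored by making output private as well.

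It is known that less information can help a team. In Campbell, Ederer and Spinnewijn (2014), a successful partner stays silent near a deadline to keep the other working, and private information can raise welfare. Bonatti and H\"orner (2011) and Georgiadis (2017) also find benefits from deadlines and limited monitoring. These papers concern a single project or decision, and the tail of the output distribution plays no role in them.

The mechanism behind Theorem~\ref{th:heavy} is the reputation argument of Kreps, Milgrom, Roberts and Wilson (1982). It is also related to Neyman (1999), in which the horizon is not commonly known. These authors perturb the information with which the game begins. In my model there is no initial private information: the type that supports cooperation is created during play, and the technology determines whether it is likely enough. Using a short final phase to discipline a long earlier one is the idea of Beno\^it and Krishna (1985). The open phase adapts the tangential rewards of Fudenberg, Levine and Maskin (1994).

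\section{Model and welfare benchmark}\label{s:model}

There are $n\ge2$ agents, who discount continuous time at rate $1$. The \emph{public stock} $x_t$ is the quality of the best technology available to all. Agent $i$ has a \emph{private stock} $k^i_t\ge x_t$, with $k^i_0=x_0\ge0$. She chooses hidden effort $a^i_t\in[0,1]$ and earns the flow $b(k^i_t)-c(a^i_t,k^i_t)$. Her innovations arrive at rate $\lambda a^i_t$, where $\lambda\ge1$. Each adds $z/\lambda$ to her private stock, where $z>0$ is drawn independently from a distribution $F$ with mean $1$.

The functions $b,c\ge0$ are twice continuously differentiable, and subscripts denote partial derivatives. The benefit $b$ is concave with $b'>0$. The cost is increasing and convex in $a$, with $c(0,x)=0$, $c_1(0,0)=0$ and $c_{12}>0$. The flow $b(x)-c(a,x)$ is increasing in $x$. Finally,
\[
\kappa(x)=\frac{c_1(0,x)}{b'(x)}
\]
is unbounded. These conditions all follow from those of Curello (2021). The leading example is that of \emph{linear multiplicative} payoffs, $b(x)=x$ and $c(a,x)=ax$.

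Time is divided into \emph{periods} by \emph{meetings}, the first of which is at time $0$. A meeting has three stages. First, each agent $i$ may disclose a stock in $(x_t,k^i_t]$. The public stock rises to the highest one disclosed, and so does every private stock below it. Second, a public lottery is drawn. Third, agents vote. The coming period is \emph{open} if all vote for this, and \emph{closed} otherwise.

A closed period lasts for $1/\lambda$ units of time, during which each agent sees only her own innovations. In an open period, all stocks are raised to the highest private stock. An innovation is then observed by everyone, along with its author, and is added to all stocks. An open period ends after $1/\lambda$ units of time or at the first innovation, whichever comes first. If all periods were open, this would be Curello's game with forced disclosure.

\medskip\noindent\textbf{Histories, strategies and solution concepts.}
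Strategies may be mixed and may depend on private histories. \emph{Equilibrium} means perfect Bayesian equilibrium, except that the negative results cover all Nash equilibria. In \emph{autarky}, an agent votes against opening, discloses nothing, and solves the single-agent problem, whose value I denote by $\underline v(k)$. Autarky is a best response to itself under any beliefs. In the equilibria that I construct, it follows every observable deviation that affects play, so beliefs off the path do not matter.\footnote{An unplanned open period requires all agents to deviate at the same vote. I ignore such joint deviations.}

\medskip\noindent\textbf{Discussion of the assumptions.}
Parallel secret work is duplicated: two private improvements combine to their maximum. Secrecy therefore has no technological advantage. An agent uses what she hides, so that withholding it is costless to her. She can also release a version inferior to her own. The positive results rely on these last two features. The negative results do not depend on the timing of meetings or on the rules for disclosure.

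I let $\lambda\to\infty$. Under linear multiplicative payoffs, a change of units shows that this is the same as fixing the innovation process and the frequency of meetings, and letting the discount rate vanish.

\subsection{Social-welfare benchmark}

The function $\kappa$ increases strictly from $0$ to $\infty$. It measures how many agents must benefit from an innovation at $x$ for it to be worth producing. Define $x_e<x_*$ by
\[
\kappa(x_e)=1\qquad\text{and}\qquad\kappa(x_*)=n .
\]
These are the limits of the single-agent and the efficient stopping thresholds. Let
\begin{equation}\label{eq:vstar}
v_*(x_0)=\sup_{a:\mathbb R_+\to[0,1]}\int_0^\infty e^{-t}[b(x_t)-c(a_t,x_t)]\dd t,\qquad\text{where }\dot x_t=na_t .
\end{equation}

\begin{proposition}\label{pr:bench}
As $\lambda\to\infty$, the highest average payoff over all strategy profiles converges to $v_*(x_0)$. Moreover, $v_*>b$ on $[0,x_*)$ and $v_*=b$ on $[x_*,\infty)$.
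\end{proposition}

The proof is in Appendix~\ref{a:bench}. Under forced disclosure, and with $F$ continuous, no public perfect equilibrium has effort above the single-agent threshold (Curello 2021, Section 3.2). The question is how much of the interval $(x_e,x_*)$ secrecy can recover.

\section{Long-run progress}\label{s:long}

In this section, I show that the whole interval is recovered if $F$ is heavy-tailed (Theorem~\ref{th:heavy}), and only then (Theorem~\ref{th:light}).

\subsection{Heavy tails}

\begin{theorem}\label{th:heavy}
Let $F$ be heavy-tailed, $\hat x\in(x_e,x_*)$ and $\eps\in(0,1)$. There is $w_0\in(0,1]$ such that the following hold for all large $\lambda$.
\begin{enumerate}
\item[(i)] From every $x_0\le\hat x$, there is an equilibrium in which the public stock reaches $\hat x$ with probability at least $1-\eps$.
\item[(ii)] From every $x_0\in[x_e,\hat x]$, there is an equilibrium in which each agent's payoff is $b(x_0)+w_0$.
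\end{enumerate}
All periods are closed in these equilibria.
\end{theorem}

The proof is in Appendix~\ref{a:heavy}. Since no period is open, the theorem applies even when an agent can never show that she is hiding nothing.

In equilibrium, agents take turns to raise the public stock by a set amount before a deadline. Anything beyond that amount is kept secret, and a missed deadline ends cooperation. Below $x_*$, a full cycle of turns is worth more to an agent than her own turn costs. She thus makes sure of her deadline, up to a small risk, provided that several more cycles are likely to follow. Past $\hat x$, the steps shrink until each takes a bounded number of innovations.

Cooperation concludes with an exchange. Agent 2 takes one long turn, which rewards the others for their last few turns. Agent 1 then rewards agent 2 with a large \emph{gift} from her reserve, if she has one. Producing the gift would not be worth her while, but handing it over costs her nothing. The exchange takes place once she is likely enough to hold it. Lemma~\ref{le:rep} shows that this moment comes within a number of cycles that does not depend on $\lambda$, and is the only step that uses heavy tails.

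The exchange is itself very unlikely to be reached. This does no harm, because each agent's incentives depend only on the next few cycles, which are likely to be completed.

\subsection{Light tails}

Write $k^i_\infty=\lim_{t\to\infty}k^i_t$.

\begin{theorem}\label{th:light}
Let $F$ be light-tailed. There is a number $\bar n<n$, depending only on $F$ and $n$ and satisfying
\begin{equation}\label{eq:log}
\bar n\le\inf_{\theta>0}\frac{1+\log n+\log\E[e^{\theta z}]}{\theta},
\end{equation}
with the following property. If $\bar x\ge x_0$ and $\kappa(\bar x)>\bar n$, then there are $C,\theta>0$ such that
\[
\Pr\Big(\max_i k^i_\infty>\bar x+\eps\Big)\le Ce^{-\theta\lambda\eps}
\]
for all $\eps>0$, all $\lambda\ge1$ and all Nash equilibria.
\end{theorem}

The proof is in Appendix~\ref{a:light}. Since an agent can always stop working and keep what she has, work done above any stock must be paid for by progress above that stock. Near $x_*$ this leaves almost no slack: each innovation must reward nearly all $n$ agents for earlier work. This is impossible over a range in which work is dying out, unless the shortfall is covered by innovations that jumped there from far below. Light tails make such jumps too rare.

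The proof uses just two properties of the game. An agent's effort affects play only through her innovations. And her private stock never falls, and apart from her own innovations it can rise only as far as the best existing stock. Theorem~\ref{th:light} therefore survives any form of communication or certification. It even survives a mediator who sees every innovation and commits to who receives which version, and when.

\section{Efficiency}\label{s:eff}

The equilibria of Theorem~\ref{th:heavy} are slow, since agents contribute one at a time. In this section, I use them as the final phase of equilibria in which everybody works at once.

\begin{theorem}\label{th:folk}
\leavevmode
\begin{enumerate}
\item[(i)] Let $F$ be heavy-tailed and $\eps>0$. For all large $\lambda$ and every $x_0\ge0$, there is an equilibrium in which each agent's payoff is at least $v_*(x_0)-\eps$.
\item[(ii)] Let $F$ be light-tailed and $x_0<x_*$. There is $\eps>0$ such that, for all large $\lambda$, the average payoff in every Nash equilibrium is at most $v_*(x_0)-\eps$.
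\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a:folk}. In part (i), agents work in the open until the stock is close to $x_*$. Each innovation shifts promised payoffs among them, so as to make the prescribed efforts optimal. Under forced disclosure such promises cannot be honoured, as there is no surplus left to divide when work ends. Theorem~\ref{th:heavy}(ii) supplies that surplus. It may be small, because promises can be kept within $O(1/\lambda)$ of a common target.

\subsection{Linear multiplicative payoffs}

Under linear multiplicative payoffs, $\kappa(x)=x$, so $x_e=1$ and $x_*=n$. From $x_0=0$, the planner works at full speed for one unit of time, and $v_*(0)=n/e$. No agent's payoff exceeds the expectation of her long-run stock. Theorems~\ref{th:light} and~\ref{th:folk} thus give the following.

\begin{corollary}
Let payoffs be linear multiplicative and $x_0=0$. As $\lambda\to\infty$, the highest average equilibrium payoff converges to $n/e$ if $F$ is heavy-tailed. If $F$ is light-tailed, its limit superior is at most $\bar n=O(\log n)$.
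\end{corollary}

Under forced disclosure, the corresponding limit is at most $x_e=1$. With heavy tails, the right to secrecy thus multiplies the welfare of a patient team by a factor of at least $n/e$. With light tails, a large patient team obtains a vanishing share of the first best.

\section{Conclusion}\label{s:end}

Collective innovation fails under full transparency because nobody can pay for the last round of work. Secrecy allows earlier good luck to pay for it. This restores efficiency exactly when the size of innovations is heavy-tailed.

The positive results are asymptotic, and the values of $\lambda$ that my proofs require are very large. They also use agent 1's willingness to make a gift to which she is indifferent. Two questions remain: whether Theorem~\ref{th:folk}(i) holds without open periods, and what the exact long-run limit is under light tails.

\appendix

\section{Proof of Proposition~\ref{pr:bench}}\label{a:bench}

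Throughout the appendices, let $\bar c=c_1(1,x_*)$ and
\[
H(p,x)=\max_{a\in[0,1]}\{ap-c(a,x)\}.
\]
In $p$, this function is increasing, convex and $1$-Lipschitz, with $H(0,x)=0$. Other notation is local to each appendix. I first record six facts.

\medskip\noindent(F1) The flow payoff is increasing and $b'(0)$-Lipschitz in the stock, since $c_2\ge0$. An agent therefore earns no less than she would with a lower private stock if she chooses the same effort. In particular, $\underline v$ is increasing, and she can secure $\underline v(k)$ by her choice of effort alone, whatever else happens.

\medskip\noindent(F2) At $k\ge x_e$, effort $a$ costs at least $ac_1(0,k)$ and raises $b$ at an expected rate of at most $ab'(k)\le ac_1(0,k)$. Hence $\underline v=b$ on $[x_e,\infty)$.

\medskip\noindent(F3) Let $S_t$ be $x_0$ plus the total size of all innovations up to $t$, and let $X_t=x_0+\int_0^t\sum_ia^i_s\dd s$. Treating draws below and above $L$ separately gives
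\[
\E|S_t-X_t|\le L\sqrt{nt/\lambda}+2nt\,\E[z\one_{z>L}].
\]
So $\int_0^\infty e^{-t}\E|S_t-X_t|\dd t\to0$ as $\lambda\to\infty$, uniformly over strategy profiles.

\medskip\noindent(F4) In \eqref{eq:vstar}, effort $a$ during $[0,1]$ and none afterwards yields
\[
b(x_0)+a(1-e^{-1})[nb'(x_0)-c_1(0,x_0)]+o(a),
\]
uniformly for bounded $x_0$. So $v_*-b$ is bounded away from zero on compact subsets of $[0,x_*)$. By the same calculation with one agent and (F3), $\underline v-b$ is bounded away from zero on compact subsets of $[0,x_e)$, uniformly in large $\lambda$.

\medskip\noindent(F5) If $V_t$ is the continuation payoff along an increasing path of stocks $k_t$, then $V_t-b(k_t)\le\E_t\int_t^\infty e^{t-s}\dd b(k_s)$. Hence, for all $T$,
\[
\int_0^T\E[V_t-b(k_t)]\dd t\le\E[b(k_\infty)].
\]

\noindent(F6) Suppose that $\psi\ge0$ is continuous and piecewise $C^1$ on $[x_0,\infty)$, with $\psi(x)+\eps\ge b(x)+H(n\psi'(x),x)$. Then $v_*(x_0)\le\psi(x_0)+\eps$, as one sees by differentiating $e^{-t}\psi(x_t)$.

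\begin{proof}[Proof of Proposition~\ref{pr:bench}]
Let $\bar a_t$ be average effort. Since $k^i_t\le S_t$ and $c$ is convex in effort, (F1) bounds the average flow by $b(X_t)-c(\bar a_t,X_t)+b'(0)|S_t-X_t|$. By (F3), the average payoff is at most $v_*(x_0)+o(1)$. Conversely, any effort path in \eqref{eq:vstar}, followed by all agents in open periods, yields its value up to $o(1)$. The last claim follows from (F4), and from (F6) with $\psi=b$ and $\eps=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:heavy}}\label{a:heavy}

I first study best responses to an arbitrary schedule of turns (Lemmas~\ref{le:br} and~\ref{le:pass}). I then choose a schedule and establish two properties of it (Lemmas~\ref{le:stake} and~\ref{le:rep}). A fixed-point argument completes the proof.

\subsection{Schedules and best responses}

A \emph{schedule} is a finite rooted tree of \emph{turns}. Turn $m$ has an owner, lasts for a whole number of closed periods, and has a target $y_m$. Targets increase along every path. The owner \emph{passes} by disclosing $y_m$ at the meeting that ends the turn. A successor of $m$ then begins, chosen by lottery if there are two. Autarky follows if she fails to pass, if $m$ has no successor, or if anybody makes any other disclosure. Everybody votes against opening.

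By (F1), it is optimal to pass whenever possible and to disclose nothing else. Only effort remains to be chosen. A \emph{plan} gives an agent's effort at each time in each turn, as a function of her own past innovations. Given the plan of the owner of $m$, let $r_m$ be the probability that she passes $m$ and all her earlier turns, supposing that nothing else diverts play from the path to $m$. Let $m^-$ be her previous turn on that path, with $r_{m^-}=1$ if there is none. Write $r^i$ for the vector of the $r_m$ over agent $i$'s turns.

Conditional on a turn being reached, private histories are independent. So each of the other agents expects $m$ to be passed with probability $\pi_m=r_m/r_{m^-}$, whatever she has seen or done. Agent $i$ thus faces a single-agent problem. Its \emph{parameters} are the lottery probabilities and the $\pi_m$ of the turns that she does not own.

\begin{lemma}\label{le:br}
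For all parameters, agent $i$ has a Markov plan that is optimal from every turn, time and private stock, and her value is increasing in her private stock. The set of vectors $r^i$ generated by ex-ante optimal plans is convex, and has a closed graph in the parameters.
\end{lemma}

\begin{proof}
Within a turn, the Bellman equation is
\[
V-\partial_tV=b(k)+H\big(\lambda\E[V(t,k+z/\lambda)-V(t,k)],k\big).
\]
This is a Lipschitz differential equation in the space of Borel functions of $k$ with linear growth. Solve it backwards through the tree and select the smallest maximiser in $H$. By the usual verification argument, this plan is optimal, also among randomised plans. The value is increasing because the agent can imitate a lower private stock, by (F1).

For the rest, I use a version of the sequence form (von Stengel 1996). Let $Q$ be the law of the agent's innovations under full effort, and let $t_1,t_2,\dots$ be their dates. Along a path of the tree, a plan $a$ has likelihood ratio
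\[
L_t=e^{\lambda\int_0^t(1-a_s)\dd s}\prod_{t_l\le t}a_{t_l}\le e^{\lambda t}
\]
with respect to $Q$. The predictable process $A_t=a_tL_{t-}$ satisfies
\[
L_t=1+\lambda\int_0^t(L_{s-}-A_s)\dd s+\sum_{t_l\le t}(A_{t_l}-L_{t_l-}),\qquad 0\le A_t\le L_{t-}.
\]
Conversely, any such pair comes from the plan $a=A/L_-$. These constraints are linear. They are also preserved when $A$ converges $\mathrm dt\otimes Q$-almost everywhere: predictability then gives convergence at the dates $t_l$ almost surely, and so $L$ converges too.

The private stock, and whether each turn is passed, are fixed functions of the innovations. So $r^i$ is linear in $L$. The payoff is concave in $(L,A)$, because $Lc(A/L,k)$ is convex. Both are continuous under the convergence just described, by dominated convergence. Concavity gives the convexity claim.

Now take convergent parameters, and optimal plans whose vectors $r^i$ converge. By Mazur's lemma, some convex combinations of the tails of this sequence of plans converge almost everywhere. The limit plan generates the limit vector. It is optimal for the limit parameters, since payoffs are concave in the plan and are continuous in the parameters uniformly over plans.
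\end{proof}

Fix $\bar x\in(\hat x,x_*)$ and let $\beta=b'(\bar x)$. As $c_1(0,\bar x)<n\beta$, there are an integer $B\ge2$ and $\alpha\in(1/B,1]$ such that
\[
q:=Bc(\alpha,\bar x)<n\beta .
\]
A turn has \emph{size} $D\in\mathbb N$ if it lasts for $BD$ periods and its target exceeds the preceding public stock by $D/\lambda$. Let $Y$ be a compound Poisson process with unit rate and jumps drawn from $F$. Set
\[
\eta(D)=\Big(\sup_{s\ge D}\frac{\E|Y_s-s|}{s}\Big)^{1/2},\qquad
\omega(D)=\max\Big\{5\eta(D),\frac{\alpha B\,\eta(D)^2}{\alpha B-1}\Big\}.
\]
Both decrease to $0$, by the law of large numbers. By Markov's inequality, an owner who exerts effort $\alpha$ throughout a turn of size $D$ fails with probability at most $\omega(D)$. The next lemma gives the same bound for an owner who optimises.

\begin{lemma}\label{le:pass}
Consider a turn of size $D$ with target $y\in[x_e,x_*]$, where $\eta(D)\le1$ and $BD/\lambda\le1/2$. Let $V(k)$ be the owner's value just after she passes with private stock $k$, and suppose that
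\begin{equation}\label{eq:stake}
V(y)\ge b(y)+4\bar cD/\lambda .
\end{equation}
Then her optimal Markov plan fails the turn with probability at most $5\eta(D)$, whatever her private stock at its start.
\end{lemma}

\begin{proof}
Write $h=D/\lambda$ and $\eta=\eta(D)$, and let the turn be $[0,\tau]$, so that $\tau\ge2h$. Let $a_t$ and $k_t$ be effort and private stock under the plan, and $f=\Pr(k_\tau<y)$. Define
\[
\sigma=\inf\{t\le\tau:\ k_t<y\text{ and }\tau-t\le y-k_t+\eta h\},
\]
with $\inf\emptyset=\infty$. Failure implies $\sigma<\tau$. The process $\tau-t-(y-k_t)$ starts at or above $\eta h$ and has no downward jumps. So, on $\{\sigma<\tau\}$,
\begin{equation}\label{eq:sigma}
\tau-\sigma=y-k_\sigma+\eta h\le2h .
\end{equation}

Consider the following deviation. The owner keeps track of the path $k_t$ that her plan would have produced. She exerts effort $1$ whenever $t>\sigma$ and $k_t<y$, and $a_t$ otherwise. At times of extra effort, she counts an innovation towards $k_t$ with probability $a_t$. After $\tau$ she plays optimally. Her true stock $k'_t$ is then at least $k_t$.

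By (F1), the deviation lowers her flow by at most $\bar c(1-a_t)$, and only during $(\sigma,\tau]$. Since $k_t-\int_0^ta_s\dd s$ is a martingale, \eqref{eq:sigma} gives
\[
\E\Big[\one_{\sigma<\tau}\int_\sigma^\tau(1-a_t)\dd t\Big]
=\E\big[\one_{\sigma<\tau}(y-k_\tau+\eta h)\big]\le(f+\eta)h .
\]

The deviation fails only if full effort during $(\sigma,\tau]$ produces less than $\tau-\sigma-\eta h$. For $s\le2D$ we have $\E|Y_s-s|\le\E|Y_{2D}-2D|\le2D\eta^2$, so this has probability at most $2\eta$. Her continuation value at $\tau$ is never lower under the deviation. On $\{k_\tau<y\le k'_\tau\}$ it is higher by at least $V(y)-\underline v(y)\ge4\bar ch$, by (F2). As $e^{-\tau}\ge1/2$, optimality of the plan requires $2(f-2\eta)\le f+\eta$. That is, $f\le5\eta$.
\end{proof}

\subsection{The schedule}

Choose positive integers $R$, $J$ and $G$ with
\begin{equation}\label{eq:RJG}
R(n\beta-q)\ge5\bar c,\qquad\beta J\ge5\bar c,\qquad\beta G/2\ge(q+5\bar c)J,
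\end{equation}
and put $K=J+G$. Let $\rho\in(0,1/(4K)]$ be small enough for Lemma~\ref{le:stake} below. Choose an integer $D$ with $\omega(D)\le\rho$ and $\rho D\ge2$. Choose $\Delta\in(0,x_e)$ with $B\Delta<\rho$ and $\hat x+(1+2/\rho)\Delta<\bar x$. Finally, let $\gamma=e^{-nKBD}$ and choose an integer $d>K$ such that
\begin{equation}\label{eq:d}
\tfrac14[1-F(ndD)]>(1-\gamma/2)^{\lfloor(d-1)/K\rfloor}.
\end{equation}
Such a $d$ exists, for otherwise $1-F$ would decay exponentially. None of these constants depends on $\lambda$ or $x_0$.

The schedule has three parts.

\emph{The opening.} If $x_0<x_e-\Delta$, agent $n$ first has a turn with target $x_e-\Delta$. It lasts for $\lceil\lambda T\rceil$ periods, where $T$ is a constant chosen below.

\emph{The trunk.} Turns are owned by $1,\dots,n,1,\dots$ in rotation. They have size $\lceil\lambda\Delta\rceil$, up to and including the first whose target exceeds $\hat x$. From then on, a turn of size $D'$ is followed by one of size $\max\{D,\lceil(1-\rho)D'\rceil\}$. Call agent 1's turns of size $D$ \emph{tests}. The trunk ends with the $d$th test.

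\emph{The branches.} After test $j$, play leaves the trunk for branch $j$ with probability $\zeta_j$, where $\zeta_d=1$. A branch consists of a turn of size $JD$ owned by agent 2, followed by a \emph{gift}: a turn of size $GD$ owned by agent 1. Write $p_j$ for the conditional probability $\pi_m$ that the gift in branch $j$ is passed.

Call a turn \emph{regular} if it is neither the opening nor a gift. Since $\lceil(1-\rho)D'\rceil\le(1-\rho/2)D'$ for $D'\ge D$, no target exceeds
\[
\hat x+(1+2/\rho)\lceil\lambda\Delta\rceil/\lambda+(nd+K)D/\lambda .
\]
Take $\lambda$ so large that this is below $\bar x$, that $\lambda\Delta>D$, and that every turn but the opening lasts for at most $\rho$ units of time. All regular turns then have targets in $[x_e,\bar x]$.

\begin{lemma}\label{le:stake}
The following holds if $\rho$ is small enough, given $n,\beta,q,\bar c,R,J$ and $G$. Suppose that an agent expects the others to pass regular turns with probability at least $1-\rho$, and gifts with probability at least $1/2$. Then, for any $\zeta$, each of her regular turns satisfies \eqref{eq:stake}, with $D$ there replaced by the size of the turn. If she is agent $n$ and $x_0\ge x_e$, her ex-ante value is at least $b(x_0)+4\bar c\Delta$.
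\end{lemma}

\begin{proof}
Suppose that she has just passed a trunk turn with size $D'$ and target $y$. Let her exert effort $\alpha$ in her own regular turns and none at other times. Let her do so for the next $nR$ trunk turns or, if a branch is entered sooner, until it ends, and let her never work afterwards. By (F1), her flow is at least $b(x_t)-c(a_t,x_t)$. Any passed turn of size $D''$ raises $b(x_t)$ permanently by at least $\beta D''/\lambda$. A regular turn of her own costs at most $qD''/\lambda$, and she passes it with probability at least $1-\rho$.

I first bound $\lambda$ times her gain over $b(y)$ as if there were no discounting, no regular turn were failed, and the trunk turns concerned all had size $D'$. (In that case $D'=D$ if a branch can be entered.) If no branch is entered, the bound is $R(n\beta-q)D'$. If one is entered, the trunk turns before it contribute a non-negative amount, as each of hers follows $n-1$ turns of others. The branch contributes at least $(\beta G/2-qJ)D$ if she is agent 2, and at least $\beta JD$ otherwise. By \eqref{eq:RJG}, each of these bounds is at least $5\bar cD'$.

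At most $nR+2$ turns are involved. Each lasts for at most $\rho$, each regular one is failed with probability at most $\rho$, and consecutive trunk sizes have a ratio in $[1-\rho,1]$. The simplifications thus change the bound by $O(\rho)D'$, with a constant that depends only on the quantities listed. For small $\rho$, at least $4\bar cD'$ remains.

The same calculation applies to agent $n$ at the start of the trunk. After agent 2's turn in a branch, the gift alone gives her $e^{-\rho}\beta GD/2\ge4\bar cJD$.
\end{proof}

\begin{lemma}\label{le:rep}
Suppose that agent 1's plan passes each of her trunk turns with conditional probability at least $1-\rho$. Then $p_j>1/2$ for some $j\le d$.
\end{lemma}

\begin{proof}
Suppose that $p_j\le1/2$ for all $j$. Follow agent 1's plan along the trunk, and let $Z_j>0$ be the value of $r_m$ at test $j$. Say that she is \emph{short} at $j$ if, having passed test $j$, her private stock is below the target of the gift in branch $j$. If she is not short, she is sure to pass that gift. So she is short with conditional probability at least $1/2$.

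The target of test $j+K$ is at least that of the gift in branch $j$. If she is short at $j$, she therefore cannot pass test $j+K$ without an innovation in the $nKBD/\lambda$ units of time between the two tests. Whatever her effort, she has none with probability at least $\gamma$. Hence $Z_{j+K}\le(1-\gamma/2)Z_j$, and
\[
Z_d\le(1-\gamma/2)^{\lfloor(d-1)/K\rfloor}Z_1 .
\]

Now condition on her passing test 1. She passes the next $K$ tests with probability at least $1-K\rho\ge3/4$, and is short at $1$ with probability at least $1/2$. So, with probability at least $1/4$, her first innovation after test 1 arrives on the trunk before she has failed. This event is independent of the size of that innovation. If $z>ndD$, she passes every remaining test. Thus $Z_d\ge\frac14[1-F(ndD)]Z_1$, contradicting \eqref{eq:d}.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{th:heavy}]
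Let $\delta_m=\omega(D')$ for a regular turn of size $D'$, $\delta_m=\eps/2$ for the opening, and $\delta_m=1$ for a gift. Let $\mathcal R^i$ be the compact convex set of vectors $r^i$ with
\[
(1-\delta_m)r_{m^-}\le r_m\le r_{m^-}
\]
for all of agent $i$'s turns. Gifts have no successors, so the ratios $\pi_m$ are continuous on these sets. Define a correspondence from $\prod_i\mathcal R^i\times[0,1]^{d-1}$ to itself as follows. Given $(r,\zeta)$:
\begin{itemize}
\item the new $r^i$ is any element of $\mathcal R^i$ generated by a plan that is ex-ante optimal for the parameters $(\pi,\zeta)$, with each $p_j$ replaced by $\max\{p_j,1/2\}$;
\item for $j<d$, the new $\zeta_j$ is $1$ if $p_j>1/2$, is $0$ if $p_j<1/2$, and is arbitrary if $p_j=1/2$.
\end{itemize}
By Lemma~\ref{le:br}, the values are convex and the graph is closed.

To see that the values are non-empty, I check that the optimal Markov plan generates an element of $\mathcal R^i$. For regular turns, this follows from Lemmas~\ref{le:pass} and~\ref{le:stake}. For the opening, note that agent $n$'s plan prescribes no effort above $\bar x$, by (F2). By Wald's identity,
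\[
\E[k^n_\infty]\le\bar k:=\bar x+\frac{\bar x+1}{\E[\min\{z,1\}]}.
\]
Her continuation value is at least $\underline v(k^n_t)$. It is therefore at least $b(k^n_t)$, and by (F4) it exceeds this by some $\eps_0>0$, independent of large $\lambda$, whenever $k^n_t<x_e-\Delta$. By (F5), she fails the opening with probability at most $b(\bar k)/(\eps_0T)$. Choose $T$ to make this at most $\eps/2$.

Kakutani's theorem now gives a fixed point, along with plans that generate it. By Lemma~\ref{le:rep}, $p_j>1/2$ for some $j$. If this holds for some $j<d$, then $\zeta_j=1$ and branch $d$ is never entered. Otherwise $p_d>1/2$. In both cases, every branch entered with positive probability has $p_j\ge1/2$. The replacement of $p_j$ is then immaterial, and the plans are mutual best responses. After a deviation of her own, and on the null set of histories at which her plan is not optimal, let each agent switch to an optimal Markov plan. This gives an equilibrium.

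The public stock reaches $\hat x$ with probability at least
\[
1-\eps/2-(\hat x/\Delta+1)\,\omega(\lceil\lambda\Delta\rceil),
\]
which proves (i). If $x_0\ge x_e$, agent $n$ obtains at least $b(x_0)+4\bar c\Delta$, by Lemma~\ref{le:stake}, and the others obtain at least $b(x_0)$. Assign the roles by a uniform lottery and mix with autarky. This gives (ii) with $w_0=\min\{1,4\bar c\Delta/n\}$.
\end{proof}

Appendix~\ref{a:folk} uses these equilibria from a random initial stock, so they must be chosen measurably in $x_0$. For fixed $\lambda$, only finitely many trees occur. For each tree, the plans form a compact metrisable space in the weak topology of $L^2$, and the fixed-point conditions define a Borel set of initial stocks, plans and lottery probabilities. A Borel set in a product of Polish spaces with non-empty sections has a universally measurable selection (Kechris 1995, Theorem 18.1).

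\section{Proof of Theorem~\ref{th:light}}\label{a:light}

I derive an incentive constraint for every stock (Lemma~\ref{le:ic}), add up these constraints with exponential weights (Lemma~\ref{le:W}), and bound the resulting rewards (Lemma~\ref{le:Phi}).

Fix a Nash equilibrium and $\delta\in(0,1]$. Let $T$ be an independent exponential time with rate $\delta$. A \emph{level} is a stock multiplied by $\lambda$. Number the innovations produced by time $T$ in order, as $m=1,\dots,N$, and note that $\E N\le n\lambda/\delta$. Innovation $m$ takes its author from the level $s_m$, its \emph{start}, to $s_m+z_m$. Let
\[
M_0=\lambda x_0,\qquad M_m=\max\{M_{m-1},s_m+z_m\},\qquad M=M_N .
\]
Then $M_0\le s_m\le M_{m-1}$, and $M$ is the highest level held at time $T$. The intervals $[s_m,s_m+z_m)$ cover $[M_0,M)$. Conditional on $m\le N$, on $s_m$ and on all earlier innovations, $z_m$ has distribution $F$.

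Let $N(y)$ be the number of starts at or above $y$. Let $s^i(y)$ be the lowest of these that belongs to agent $i$, or $\infty$ if there is none.

\begin{lemma}\label{le:ic}
For all $y\ge0$, \ $\kappa(y/\lambda)\,\E N(y)\le\E\sum_i(M-s^i(y))^+$.
\end{lemma}

\begin{proof}
Fix $i$, drop her superscript, and put $x=y/\lambda$. Let $\sigma(t_0)$ be the date of her first innovation after $t_0$ that starts from a stock of at least $x$. Suppose that, after $t_0$, she exerts no effort whenever $k_t\ge x$, but otherwise acts as if she had followed her strategy. The two plays can be coupled so as to agree before $\sigma=\sigma(t_0)$. From then on, her flow under the deviation is at least $b(k_{\sigma-})$. The deviation is unprofitable, so
\[
\E\int_{t_0}^\infty e^{-t}\one_{k_t\ge x}\,c(a_t,k_t)\dd t\le\E\int_\sigma^\infty e^{-t}[b(k_t)-b(k_{\sigma-})]\dd t .
\]
For $k\ge x$ we have $c(a,k)\ge ac_1(0,x)$ and $b'(k)\le b'(x)$. Since $\sigma\ge\max\{t_0,\sigma(0)\}$, it follows that
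\[
\kappa(x)\,\E\int_{t_0}^\infty e^{-t}\one_{k_t\ge x}\,a_t\dd t\le\E\int_{[t_0,\infty)}e^{-t}\one_{t\ge\sigma(0)}\dd k_t .
\]
Integrate over $t_0$ against the measure that has a unit atom at $0$ and density $(1-\delta)e^{(1-\delta)t_0}$. Both integrals then start at $0$, and $e^{-t}$ becomes $e^{-\delta t}=\Pr(T\ge t)$. Multiply by $\lambda$. The left side becomes $\kappa(x)$ times her expected number of starts at or above $y$, and the right side is at most $\E(M-s^i(y))^+$. Sum over $i$.
\end{proof}

Take $\theta>0$ with $\mu_\theta:=(\E[e^{\theta z}]-1)/\theta<\infty$. Let $\ell_i(u)$ be agent $i$'s highest start at or below $u$, or $-\infty$ if there is none. Define
\[
W=\E\sum_{m}e^{\theta s_m},\qquad\Phi=\sum_i\int_{M_0}^Me^{\theta\ell_i(u)}\dd u .
\]

\begin{lemma}\label{le:W}
$W$ is finite and, for all $y\ge0$,
\begin{equation}\label{eq:weighted}
\kappa(y/\lambda)\,\E\sum_m\big(e^{\theta s_m}-e^{\theta y}\big)^+\le\E\Phi .
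\end{equation}
\end{lemma}

\begin{proof}
For $K>y$, define $W_K$ and $\Phi_K$ by capping $s_m$ and $\ell_i(u)$ at $K$. Apply Lemma~\ref{le:ic} at each $y'\in[y,K]$ and integrate against $\theta e^{\theta y'}\mathrm dy'$. Since $s^i(y')\le u$ if and only if $\ell_i(u)\ge y'$, this gives
\[
\kappa(y/\lambda)\,\E\sum_m\big(e^{\theta\min\{s_m,K\}}-e^{\theta y}\big)^+\le\E\Phi_K .
\]
Letting $K\to\infty$ yields \eqref{eq:weighted}. By the covering property and $\ell_i(u)\le u$, we also have $\E\Phi_K\le n\mu_\theta W_K$. Hence $\kappa(y/\lambda)(W_K-e^{\theta y}\E N)\le n\mu_\theta W_K$. Choosing $y$ with $\kappa(y/\lambda)>n\mu_\theta$ bounds $W_K$ uniformly in $K$.
\end{proof}

\begin{lemma}\label{le:Phi}
\leavevmode
\begin{enumerate}
\item[(a)] $\E\Phi\le\theta^{-1}\big(1+\log n+\log\E[e^{\theta z}]\big)W$.
\item[(b)] There are $\theta>0$ with $\mu_\theta<\infty$ and $\chi<n$, depending only on $F$ and $n$, for which $\E\Phi\le\chi W$.
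\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R=\theta^{-1}\log(n\E[e^{\theta z}])$. The pairs $(i,u)$ with $\ell_i(u)>u-R$ contribute at most $R\sum_me^{\theta s_m}$ to $\Phi$. The rest contribute at most $ne^{-\theta R}\int_{M_0}^Me^{\theta u}\dd u$. By the covering property, the expectation of this is at most $ne^{-\theta R}\mu_\theta W\le W/\theta$.

(b) Fix $\theta_0>0$ with $\E[e^{2\theta_0z}]<\infty$, and $\eta\in(0,1/4]$ with $F(2\eta)\le1/8$. Then fix $L\ge1$ with
\[
\E[z\one_{z\le L}]\ge1/2\qquad\text{and}\qquad n\E[z^2e^{\theta_0z}\one_{z>L}]\le\eta/32 .
\]
Since $\E\min\{z,d\}$ is concave and increasing in $d$, and positive for $d>0$, there is a positive $\theta\le\min\{\theta_0,1/(2L)\}$ such that
\begin{equation}\label{eq:theta}
n\E\min\{z,d\}\ge\theta\,[2(n+1)L+1/8]\min\{d,2L\}\quad\text{for all }d\ge0 .
\end{equation}
Let $d_m=M_{m-1}-s_m$ be the \emph{lag} of innovation $m$. Call $m$ \emph{isolated} if $s_l\le s_m-\eta$ for all $l<m$. Call it \emph{crowded} if it is not isolated and $d_m\le\eta$.

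\emph{Step 1: splitting $\Phi$ among innovations.} The intervals $I_m=[M_{m-1},M_m)$ partition $[M_0,M)$, and $I_m$ has length $(z_m-d_m)^+$. For $u\in I_m$, define
\[
r_i(u)=\begin{cases}
u&\text{if }z_m>L,\\
M_{m-1}-\eta&\text{if $z_m\le L$, $m$ is isolated and $i$ is not its author,}\\
M_{m-1}&\text{otherwise.}
\end{cases}
\]
Suppose that $\ell_i(u)=s_l>r_i(u)$, where $l$ is an innovation of agent $i$. The definition of $r_i$ forces $z_m\le L$ and $l>m$. So $u<M_{l-1}=s_l+d_l$ and $u-r_i(u)\le2L$. It follows that $u$ lies within $\min\{d_l,2L\}$ above $s_l$, and that $e^{\theta s_l}-e^{\theta r_i(u)}\le2\theta Le^{\theta s_l}$. Therefore $\Phi\le\sum_me^{\theta s_m}\Gamma_m$, where
\[
\Gamma_m=\sum_i\int_{I_m}e^{\theta(r_i(u)-s_m)}\dd u+2\theta L\min\{d_m,2L\}.
\]

\emph{Step 2: the mean of $\Gamma_m$.} Write $z=z_m$ and $d=d_m$. If $z>L$, the sum in $\Gamma_m$ is at most $n(z-d)^++n\theta z^2e^{\theta z}$. If $z\le L$, it equals
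\[
(z-d)^+e^{\theta d}\big[n-(n-1)(1-e^{-\theta\eta})\one_{\text{isolated}}\big],
\]
which is at most
\[
n(z-d)^++2n\theta L\min\{d,2L\}-\tfrac12\theta\eta\,(z-d)^+\one_{\text{isolated}} .
\]
Now $\E(z-d)^+=1-\E\min\{z,d\}$, and $\E[(z-d)^+\one_{z\le L}]\ge1/4$ if $d\le\eta$. By \eqref{eq:theta}, the mean of $\Gamma_m$ over $z_m$ is thus at most
\[
n+\frac{\theta\eta}{32}-\frac\theta8\min\{d,2L\}-\frac{\theta\eta}8\one_{\text{isolated},\,d\le\eta}
\;\le\; n+\frac{\theta\eta}{32}-\frac{\theta\eta}8\one_{\text{not crowded}} .
\]

\emph{Step 3: crowded innovations are few.} Assign each crowded $m$ to the latest $l<m$ with $s_l>s_m-\eta$. Then $s_l+z_l\le M_{m-1}\le s_m+\eta$. So $z_l<2\eta$ and $s_m\in[s_l-\eta,s_l+\eta)$. If $m<m'$ are assigned to the same $l$, then $s_m\le s_{m'}-\eta$, as $m'$ is not assigned to $m$ or to anything later. So at most two innovations are assigned to each $l$, and
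\[
\E\sum_{m\text{ crowded}}e^{\theta s_m}\le2e^{\theta\eta}F(2\eta)W\le W/2 .
\]
The three steps give $\E\Phi\le(n-\theta\eta/32)W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:light}]
Let $\bar n$ be the smaller of the right side of \eqref{eq:log} and the constant in Lemma~\ref{le:Phi}(b). As $\kappa(\bar x)>\bar n$, that lemma gives $\theta$ and $\chi<\kappa(\bar x)$ with $\E\Phi\le\chi W$. Choose $R$ such that $\chi':=\kappa(\bar x)(1-e^{-\theta R})>\chi$. Put $y=\lambda\bar x$, and let $W_0$ be the part of $W$ due to starts at or below $y+R$. By \eqref{eq:weighted},
\[
\chi'(W-W_0)\le\chi W .
\]
The intervals $[s_m,s_m+z_m)$ of any one agent are disjoint, so
\[
W_0\,\E\min\{z,1\}\le n\int_{-\infty}^{y+R+1}e^{\theta u}\dd u .
\]
Hence $W$ is at most a constant times $e^{\theta y}$. Since $M_0\le y$,
\[
\E[e^{\theta M}]\le e^{\theta M_0}+\theta\mu_\theta W\le Ce^{\theta y},
\]
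where $C$ does not depend on $\lambda$, $\delta$ or the equilibrium. Let $\delta\to0$ and apply Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{th:folk}}\label{a:folk}

I first prove part (ii). For part (i), I construct a target payoff, show that nearby payoffs can be delivered at the end (Lemma~\ref{le:end}), and show that promises can be steered towards the target until then (Lemma~\ref{le:steer}).

\begin{proof}[Proof of Theorem~\ref{th:folk}(ii)]
Take $\bar x\in(x_0,x_*)$ with $\kappa(\bar x)>\bar n$. In the notation of (F3),
\[
k^i_t\le\min\{X_t,\bar x\}+|S_t-X_t|+(k^i_\infty-\bar x)^+ .
\]
The last term has mean $O(1/\lambda)$, by Theorem~\ref{th:light}. Argue as for Proposition~\ref{pr:bench}, dropping all effort after $X_t$ reaches $\bar x$. This bounds the average payoff, up to $o(1)$, by the supremum in \eqref{eq:vstar} over paths that never exceed $\bar x$.

By (F4), $v_*\ge b+\eps_0$ on $[0,\bar x]$ for some $\eps_0>0$. By (F5), each such path has a date $t\le T:=2b(\bar x)/\eps_0$ at which its continuation payoff is at most $b(x_t)+\eps_0/2$. Since the planner could switch to an optimal continuation at $t$, the path is worth at most $v_*(x_0)-e^{-T}\eps_0/2$.
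\end{proof}

From now on, $F$ is heavy-tailed. Take $x_e<\hat x<x''<x_*$ and $n'\in(\kappa(\hat x),n)$. Let $w_0$ be given by Theorem~\ref{th:heavy}(ii) for the interval $[x_e,x'']$. In this appendix, $\one=(1,\dots,1)\in\mathbb R^n$ and $|\cdot|$ is the Euclidean norm.

\subsection{The target}

For $w>0$, let $P(w,x)=\min_{0<a\le1}[w+c(a,x)]/a$. This function is continuous, and satisfies $0<P(w,x)\le w+c(1,x)$ and $H(P(w,x),x)=w$. As $w\downarrow0$, it decreases to $c_1(0,x)$, uniformly for bounded $x$ by Dini's theorem. Let $\phi$ solve
\[
n'\phi'(x)=P(\phi(x)-b(x),x),\qquad\phi(\hat x)=b(\hat x)+w_0/2 .
\]
On $[0,\hat x]$ we have $c_1(0,x)<n'b'(x)$, so $\phi-b$ is strictly decreasing wherever it is close to zero. By Peano's theorem, a solution with $\phi>b$ therefore extends backwards to $0$. Extend it forwards to some $x'\in(\hat x,x'')$ such that $\phi-b\in[w_0/4,3w_0/4]$ on $[\hat x,x']$.

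We have $\phi=b+H(n'\phi',\cdot)$. Since $1<n'<n$ and $H$ is convex with $H(0,x)=0$,
\begin{equation}\label{eq:between}
b+H(\phi',\cdot)<\phi<b+H(n\phi',\cdot)\quad\text{on }[0,\hat x].
\end{equation}
On this interval, $0<\phi'\le b(x_*)+1+c(1,x_*)$ and $H(n\phi',\cdot)\le H(n'\phi',\cdot)+(n-\kappa(\hat x))\phi'$. Above $\hat x$, we have $H(nb',\cdot)\le(n-\kappa(\hat x))b'(0)$. Apply (F6) to the function that equals $\phi$ below $\hat x$ and $b+w_0/2$ above it, and then to $b$ itself. For $\hat x$ close enough to $x_*$, this gives
\begin{equation}\label{eq:near}
v_*\le\phi+\eps/2\ \text{ on }[0,\hat x],\qquad v_*\le b+\eps/2\ \text{ on }[\hat x,\infty).
\end{equation}

\subsection{Delivering and steering promises}

\begin{lemma}\label{le:end}
Fix $C>0$ and let $\lambda$ be large. From every initial stock $x\in[\hat x,x']$, and for every $u\in\mathbb R^n$ with $|u|\le C/\lambda$, there is an equilibrium with payoffs $\phi(x)\one+u$.
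\end{lemma}

\begin{proof}
Let $N=\lceil\sqrt\lambda\rceil$ and consider the following profile $E_i$. Periods are open, and only agent $i$ works. Once she has produced $N$ innovations, the equilibrium of Theorem~\ref{th:heavy}(ii) is played. Autarky follows instead if the stock exceeds $x''$, another agent innovates, or somebody votes against opening. Agent $i$ uses an optimal stationary policy, found by backward induction on the number of innovations.

Every other agent's continuation payoff equals hers plus her expected discounted cost. So all continuation payoffs are at least $b(x_t)$. By (F2), nobody gains by voting against opening, and nobody else gains by working. Thus $E_i$ is an equilibrium.

Let $b(x)+w'$ be agent $i$'s payoff and $\gamma$ her expected discounted cost. Let $\psi$ be the expected discount factor at the start of the equilibrium of Theorem~\ref{th:heavy}(ii), counted as zero if it never starts. By the comparison in (F2), $w'\le\psi w_0$. Full effort shows that $w'\ge w_0-o(1)$. So $\psi\to1$ and $w'\to w_0$, uniformly in $x$. Moreover,
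\[
c_1(0,\hat x)\,\psi N/\lambda\le\gamma\le\bar cN/\lambda,
\]
so that $\gamma\to0$ and $\lambda\gamma\to\infty$.

Let $w=\phi(x)-b(x)$ and let $\bar u$ be the mean of the $u^i$. Play $E_i$ with probability
\[
p_i=\frac{w+\bar u}{nw'+(n-1)\gamma}-\frac{u^i-\bar u}{\gamma},
\]
and autarky otherwise. For large $\lambda$, these numbers are positive and sum to less than $1$. Agent $i$ obtains $b(x)+(w'+\gamma)\sum_jp_j-\gamma p_i=\phi(x)+u^i$.
\end{proof}

If $c(1,0)>0$, let $\underline x=0$. Otherwise, let $\underline x>0$ be small. In both cases $c(1,x)>0$ on $[\underline x,\hat x]$. For $a\in[0,1]^n$, define $g(a,x)\in\mathbb R^n$ by
\[
g^i(a,x)=b(x)-c(a^i,x)+\phi'(x)\sum_ja^j-\phi(x).
\]

\begin{lemma}\label{le:steer}
There is $\eta\in(0,1)$ with the following property. To each $x\in[\underline x,\hat x]$ and each unit vector $\nu$, one can measurably assign efforts $a$ and uniformly bounded vectors $\xi^1,\dots,\xi^n\in\mathbb R^n$ such that:
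\begin{enumerate}
\item[(a)] $a^j$ maximises $\tilde a\,[\phi'(x)+\xi^j_j]-c(\tilde a,x)$ over $\tilde a\in[0,1]$, for all $j$;
\item[(b)] $\nu\cdot\xi^j=-\eta$ for all $j$;
\item[(c)] $\nu\cdot g(a,x)\ge(n+2)\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and suppose first that $\nu$ is within $\delta$ of $\pm\mathbf e_j$, where $\mathbf e_j$ is a coordinate vector. Put $\xi^j=-\eta\nu$ and let $a^j$ be the smallest maximiser in (a). Give the others effort $1$ in the case $+\mathbf e_j$, and effort $0$ in the case $-\mathbf e_j$. In the first case,
\[
g^j\ge b+H(\phi',x)+(n-1)\phi'-\phi-\eta\ge b+H(n\phi',x)-\phi-\eta .
\]
In the second, $g^j\le b+H(\phi',x)-\phi$. By \eqref{eq:between}, compactness and the boundedness of $g$, (c) holds for all small $\delta$ and $\eta$. Fix such a $\delta$.

For any other $\nu$, let $a$ maximise $\nu\cdot g(a,x)$. The maximum is positive. Indeed, if $\sum_i\nu_i>0$, let every agent take the maximiser in $H(n\phi',x)$. If $\sum_i\nu_i<0$, take $a=0$. If $\sum_i\nu_i=0$, let one agent with $\nu_i<0$ exert full effort and the rest none. By compactness, (c) holds for small $\eta$.

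It remains to define $\xi^l$ when $\nu$ is not within $\delta$ of $\pm\mathbf e_l$. The coordinates of $\nu$ other than $l$ then have norm at least $\delta/2$. Put $\xi^l_l=c_1(a^l,x)-\phi'(x)$, which gives (a). Choose the other coordinates of $\xi^l$ proportional to those of $\nu$ so that (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:folk}(i)]
If $x_0\ge\hat x$, autarky suffices, by \eqref{eq:near}. Let $x_0\in[\underline x,\hat x)$. I construct an equilibrium that gives each agent $\phi(x_0)$.

\emph{Strategies.} The state at a meeting is the stock $x$ and a vector $u$, initially $0$. Agents are promised $\phi(x)\one+u$. If $x\in[\hat x,x']$, the promise is delivered by Lemma~\ref{le:end}. If $x>x'$, it is cancelled and autarky follows. If $x<\hat x$, all vote to open, and a vote against leads to autarky.

For the open period, take $a$ and $\xi$ from Lemma~\ref{le:steer} with $\nu=u/|u|$, or with a fixed unit vector if $u=0$. Agents exert the efforts $a$, and $u$ evolves according to
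\begin{equation}\label{eq:drift}
\dot u_t=u_t-g(a,x)-\sum_ja^j\xi^j .
\end{equation}
If agent $j$ innovates at $t$, then $u_t$ jumps by $\hat\xi^j_t/\lambda$, defined as follows. Let $\bar\phi$ equal $\phi$ up to $x'$ and $b$ above it, and let $f=\Pr(x+z/\lambda>x')$. Then $\hat\xi^j_t$ solves
\begin{equation}\label{eq:jump}
\lambda\E[\bar\phi(x+z/\lambda)-\phi(x)]\one+(1-f)\hat\xi^j_t-\lambda fu_t=\phi'(x)\one+\xi^j .
\end{equation}
The left side is $\lambda$ times the expected change in continuation payoffs.

As $F$ has a finite mean, $\lambda f\le\lambda[1-F(\lambda(x'-\hat x))]\to0$. The ratio $|\bar\phi(y)-\phi(x)|/(y-x)$ is bounded over $x\le\hat x$ and $y>x$. By dominated convergence, the first term of \eqref{eq:jump} thus tends to $\phi'(x)\one$, uniformly in $x$. Hence $\hat\xi^j_t-\xi^j\to0$ uniformly, as long as $|u_t|\le1$.

\emph{Promises stay near the target.} Let $\lambda$ be large and $|u_t|\le\eta$. By (b) and (c) of Lemma~\ref{le:steer}, $\nu\cdot\dot u_t\le-\eta$ and $\nu\cdot\hat\xi^j_t\le-\eta/2$. Also, $|\dot u_t|$ and $|\hat\xi^j_t|$ are bounded by some $C_1$ that does not depend on $\lambda$. Let $h$ be the total change in $u$ over a period. Let $\ell\le2/\lambda$ be the length of the period, plus $1/\lambda$ if it ends with an innovation. Then $|h|\le C_1\ell$ and $\nu\cdot h\le-\eta\ell/2$, so
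\[
|u+h|^2\le|u|^2-\eta\ell|u|+C_1^2\ell^2 .
\]
The right side is at most $|u|^2$ if $|u|\ge2C_1^2/(\eta\lambda)$. By induction, $|u_t|\le\eta$ throughout, and $|u|\le C/\lambda$ at every meeting, where $C=2C_1^2/\eta+2C_1$. This is so after every history of innovations, so Lemma~\ref{le:end} always applies when it is needed.

\emph{Incentives.} Write $U^i_t=\phi(x)+u^i_t$. By \eqref{eq:drift} and (a),
\[
U^i_t=\dot U^i_t+\max_{\tilde a\in[0,1]}\Big\{b(x)-c(\tilde a,x)+\tilde a\,[\phi'(x)+\xi^i_i]+\sum_{j\ne i}a^j[\phi'(x)+\xi^j_i]\Big\},
\]
and $a^i$ attains the maximum. By \eqref{eq:jump}, this is agent $i$'s Bellman equation. Promises are bounded until the stock reaches $\hat x$, and an equilibrium is played from then on. So $U^i$ is her continuation payoff, and no strategy that votes to open until then does better. One such strategy secures $\underline v(x)$, by (F1). Hence $U^i\ge\underline v(x)$, and voting against is unprofitable too. By \eqref{eq:near}, this settles the case $x_0\ge\underline x$.

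\emph{Low initial stocks.} If $x_0<\underline x$, then $c(1,0)=0$ and hence $c_1(1,0)=0$. Let all agents exert full effort in open periods until the stock reaches $\underline x$, and then continue as above with $u=0$. As $\lambda\to\infty$ and then $\underline x\to0$, the common payoff $V(x)$ converges to $\phi(0)>b(0)$, uniformly on $[0,\underline x)$. The marginal benefit of effort is
\[
\lambda\E[V(x+z/\lambda)-V(x)]=\frac{V(x)-b(x)+c(1,x)}{n}.
\]
For small $\underline x$ and large $\lambda$, it exceeds $c_1(1,x)$, so full effort is optimal. Voting against is unprofitable as before. Finally, $V(x_0)\ge\phi(x_0)-\eps/2\ge v_*(x_0)-\eps$.
\end{proof}

\end{document}
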